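# Perfect Chiral Quantum Routing with Few Tunable Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

The Lily graph sends a quantum walker to any of $n$ outputs with unit fidelity, but each output needs its own tunable link. We determine how many tunable links perfect routing requires, and how much time is lost by using fewer. For a $D$-level state and a time-independent Hamiltonian of unit norm with $m$ tunable phases, we prove that the shortest perfect routing time is $\Theta(1+nD/m)$ whenever $m\ge2\lceil\log_2n\rceil$. This time is attained by the *Vine graph*, in which the phases rearrange the pieces of a single chain without changing its spectrum. We then show that one tunable link is enough for every $n$ and $D$, with routing time $O(n^2D\log nD)$. In all cases the fidelity is exactly one, at a time independent of the input state and of the selected output.

## I. Introduction

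A quantum router delivers an unknown state to one of several receivers, chosen through classical parameters. In the simplest setting the parameters are fixed before the transmission and the network then evolves freely. Chiral quantum walks suit this task, because the phases of the links decide where the walker interferes constructively. Each tunable link needs its own control line, so the number of such links is a basic measure of the cost of the device.

A chiral router with two outputs was studied in Ref. [1]. Cavazzoni, Ragazzi, Bordone and Paris [2] then obtained perfect routing of qubits and qudits to $n$ outputs on the weighted Lily graph, whose behavior under noise is examined in Ref. [3]. Its routing time does not depend on $n$, but it has at least $n$ tunable links. The router of Ref. [4] reaches nearly unit fidelity by acting on one link at a time, with a different link for each receiver. The number of controls also grows linearly in the spin-star switch [5] and in a recent photonic multiport [6]. A single flux [7] or a single resonant field [8] can select among many receivers, but those schemes are approximate. Other exact protocols apply pulses during the transfer [9,10].

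Here we keep the fidelity equal to one and the Hamiltonian time-independent, and we reduce the number of tunable links, first to about $2\sqrt n$, then to $\lceil\log_2n\rceil+1$, and finally to one. We also prove a speed limit, which our routers attain up to a constant factor for every $m\ge2\lceil\log_2n\rceil$. As in Ref. [2], the fixed links carry engineered weights. To our knowledge, these are the first perfect routers of this kind with a sublinear number of tunable links.

Section II defines the model and states the results, and Sec. III derives the speed limit. Section IV gives a closed-form router. Sections V and VI construct the Vine graph, and Sec. VII treats a single phase. Section VIII discusses physical requirements and Sec. IX concludes.

## II. Ideal Router with $m$ Tunable Phases

We consider a walker on a finite graph, with $\hbar=1$ and

$$
H(\vec\theta)=H_{\rm fix}+\sum_{j=1}^m g_j\left(e^{i\theta_j}|a_j\rangle\langle b_j|+{\rm h.c.}\right).\tag{1}
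$$

The Hermitian matrix $H_{\rm fix}$ and the weights $g_j$ are fixed. Each phase acts on one link $(a_j,b_j)$, on which $H_{\rm fix}$ vanishes.

An *ideal router* has input vertices $|s_d\rangle$ and output vertices $|f_{k,d}\rangle$, all distinct, where $0\le d<D$, $0\le k<n$ and $n\ge2$. It has $n$ settings $H_k=H(\vec\theta^{\,(k)})$ and a time $T$ such that

$$
e^{-iH_kT}|s_d\rangle=|f_{k,d}\rangle,\qquad \|H_k\|\le1 .\tag{2}
$$

By linearity, every superposition of the inputs is then routed perfectly. The norm condition fixes the unit of time. Let $T^*(n,D,m)$ be the infimum of $T$ over all ideal routers with at most $m$ tunable links. We will prove that

$$
T^*(n,D,m)\ge\frac1{11}\max\Big\{1,\frac{nD}{8m}\Big\}\qquad\text{for all } m\ge1,\tag{3}
$$

$$
T^*(n,D,m)=\Theta\Big(1+\frac{nD}{m}\Big)\qquad\text{for } m\ge2\lceil\log_2n\rceil,\tag{4}
$$

$$
T^*(n,D,1)=O(n^2D\log nD).\tag{5}
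$$

All implied constants are absolute.

Our constructions share one criterion. *Suppose that the $(n+1)D$ vectors $|s_d\rangle$ and $e^{-iH_kT}|s_d\rangle$, not necessarily localized, are orthonormal and vanish on the endpoints of the tunable links. Then there is an ideal router with the same $m$, $T$, spectra and number of vertices.*

To see this, complete these vectors and the endpoints to an orthonormal basis, and take that basis as the vertex set of a new graph. The tunable terms of Eq. (1) keep their form, and $H_{\rm fix}$ becomes another fixed matrix. This change of basis belongs to the design of the graph. No encoding or decoding is performed when the router is used.

## III. Dimensionality Reduction and the Speed Limit

Krylov subspaces reduce the dynamics of the Lily graph to a short chain [2]. They also limit the number of outputs of any router, by an argument in the spirit of the polynomial method [11].

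Let $K=\lfloor11T\rfloor$, and let $P$ be the Taylor polynomial of $e^{-iTE}$ of degree $K$. For $E\in[-1,1]$,

$$
|e^{-iTE}-P(E)|\le\frac{T^{K+1}}{(K+1)!}\le\Big(\frac{eT}{K+1}\Big)^{K+1}<\frac14 .
$$

Take the setting $k=0$ as a reference. The range of $H_k-H_0$ lies in the span of the at most $2m$ endpoints $|v\rangle$, and

$$
H_k^j-H_0^j=\sum_{i<j}H_0^i\,(H_k-H_0)\,H_k^{j-1-i}.
$$

Every vector $P(H_k)|s_d\rangle$ therefore belongs to

$$
\mathcal K={\rm span}\{P(H_0)|s_d\rangle,\ H_0^i|v\rangle:\ d<D,\ i<K\},\qquad \dim\mathcal K\le D+2mK .
$$

Each of the $nD$ orthonormal outputs is within distance $1/2$ of $\mathcal K$, so its projection on $\mathcal K$ has squared norm at least $3/4$. Hence $D+2mK\ge3nD/4$. For $n\ge2$ this gives $K\ge nD/(8m)$, and thus also $K\ge1$. Equation (3) follows.

The argument still holds if Eq. (2) has an error of up to $1/4$ in norm. Moreover, it only needs the energies populated by the input to lie in $[-1,1]$. An $n$-independent routing time at fixed bandwidth, as found for the Lily graph, thus requires $\Omega(n)$ tunable links on any graph.

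## IV. A Closed-Form Router with $2\sqrt n$ Phases

A first reduction comes from performing superdense coding [12] inside parallel transfer chains. Take integers $\mu\ge r\ge1$, and $\mu$ rails of $N=2rD+4$ sites each. Let $|y\rangle|a\rangle$ denote column $y$ of rail $a$, both counted from zero, and set

$$
H=\sum_{y=0}^{N-2}\frac{\sqrt{(y+1)(N-1-y)}}{N-1}\;|y+1\rangle\langle y|\otimes C_y+{\rm h.c.}
$$

All the matrices $C_y$ equal the identity, except three. In the setting $(j,k)$, with $0\le j<\mu$ and $0\le k<r$:

- $C_{rD}$ multiplies rail $a$ by $e^{2\pi iak/r}$ if $a<r$, and leaves the other rails unchanged;
- $C_{rD+1}$ is the fixed Fourier matrix $\mathcal F_{aa'}=e^{2\pi iaa'/\mu}/\sqrt\mu$;
- $C_{rD+2}$ multiplies rail $a$ by $e^{2\pi iaj/\mu}$.

There are $m=\mu+r-2$ tunable links. In the basis $|y\rangle\otimes C_{y-1}\cdots C_0|a\rangle$, the Hamiltonian consists of $\mu$ copies of $S_x/s$ for a spin $s=(N-1)/2$. It has unit norm, and at $T=\pi s$ it reverses each chain, up to a common phase [13]. Up to this phase, the evolution gives

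$$
|s_d\rangle=\frac1{\sqrt r}\sum_{a<r}|aD+d\rangle|a\rangle\ \longmapsto\ \frac1{\sqrt r}\sum_{a<r}e^{2\pi iak/r}\,|N-1-aD-d\rangle\otimes\mathcal F|a+j\bmod\mu\rangle .
$$

Final states with different $d$ occupy different columns. Those with different $j$ are orthogonal column by column. Those differing only in $k$ are orthogonal by the sum over $a$. Initial and final states lie on opposite sides of the four central columns, which contain all the tunable links.

The criterion of Sec. II now gives an ideal router with

$$
n=\mu r,\qquad m=\mu+r-2,\qquad T=\pi\left(rD+\tfrac32\right).
$$

For example, 18 phases route a qubit to 100 outputs at $T=21.5\pi$. Since $T=O(nD/m)$, this family meets the speed limit up to a constant for $m$ as small as $2\sqrt n-2$.

## V. Exact Launching into a Uniform Chain

To use fewer phases, we will shift a wave packet along a uniform chain. Such a chain is dispersive, so we need a way to create packets in it with no residual tail. Kay has used engineered extensions of a fixed chain for encoded transfer and state creation [14]. The extension constructed here is one-sided, creates a large space of packets exactly, and has a controlled operating time.

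We describe a vector $\sum_y\phi_y|y\rangle$ by its generating polynomial $\sum_y\phi_yz^y$. The statement we need is the following.

*Let $1\le h\le b$ be integers, and suppose that*

$$
e^h\ge20(2b+1)^3,\qquad T\ge512\,b^2/h .\tag{6}
$$

*There is a real symmetric tridiagonal matrix $\mathcal J$, on more than $b$ and at most $3(2b+1)$ sites, with $\|\mathcal J\|\le1$ and with $\mathcal J_{yy}=0$, $\mathcal J_{y,y+1}=1/2$ for $0\le y<b$, that has the following property. If $|\phi\rangle$ is supported on the sites $y<b$ and its generating polynomial is divisible by $(1-z^2)^{2h}$, then*

$$
\langle y|e^{i\mathcal JT}|\phi\rangle=0\qquad\text{for all } y<b .\tag{7}
$$

We call the sites $y\ge b$ the *launcher*. The key observation is that all these requirements are linear in the spectral measure of $\mathcal J$. We obtain that measure by correcting the semicircle law $d\sigma=\frac2\pi\sqrt{1-E^2}\,dE$.

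**An oscillatory integral.** Let $R$ be a polynomial of degree at most $4b$ that is divisible by $(1-E^2)^h$, and let $\|R\|_\infty$ be its maximum modulus on $[-1,1]$. We claim that

$$
\Big|\int e^{\pm iEt}R\,d\sigma\Big|\le\epsilon\|R\|_\infty,\qquad\epsilon=2e^{-h},\quad t\ge T.\tag{8}
$$

As with incomplete polynomials [15], the multiple zeros suppress the band edges.

Put $\rho=h^2/(32b^2)$ and write $E=(\zeta+\zeta^{-1})/2$ with $|\zeta|\ge1$. If $E$ is within distance $\rho$ of $[-1,1]$, then

$$
|\zeta|+|\zeta|^{-1}=|E-1|+|E+1|\le2+2\rho ,
$$

so $|\zeta|\le e^{\sqrt{2\rho}}$. Bernstein's inequality $|R(E)|\le|\zeta|^{4b}\|R\|_\infty$ gives $|R|\le e^h\|R\|_\infty$ in this region. For $|E\mp1|\le\rho/8$, the Schwarz lemma then gives $|R|\le8^{-h}e^h\|R\|_\infty\le e^{-h}\|R\|_\infty$.

For the plus sign in Eq. (8), replace $[-1,1]$ by the other three sides of the rectangle of height $\rho/8$ above it. On the top side $|e^{iEt}|\le e^{-2h}$. Thus $|e^{iEt}R|\le e^{-h}\|R\|_\infty$ on all three sides. The integral of $\frac2\pi|\sqrt{1-E^2}|$ along them is below 2, which proves the claim. The minus sign follows by conjugation.

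**The spectral measure.** The Chebyshev polynomials of the second kind $U_y$ are orthonormal in $L^2(\sigma)$ and satisfy $\|U_y\|_\infty=y+1$. Hence every polynomial of degree at most $2b$ obeys $\|P\|_\infty\le\nu\|P\|_2$, where $\nu^2=(2b+1)^3$. By Eq. (6), $\epsilon\nu^2\le1/10$.

Let $\mathcal V$ be the space of functions

$$
v=P+e^{iET}Q+e^{-iET}Q',
$$

where $P,Q,Q'$ are polynomials of degree at most $2b$, and $Q,Q'$ are divisible by $(1-E^2)^h$. By Eq. (8), any two of the three terms have normalized overlap at most $1/10$. It follows that

$$
\|P\|_2^2+\|Q\|_2^2+\|Q'\|_2^2\le2\|v\|_2^2,\qquad\|v\|_\infty\le\sqrt6\,\nu\|v\|_2 .
$$

In particular, the decomposition of $v$ is unique.

The linear functional $v\mapsto\int(P-v)\,d\sigma$ has norm at most $2\epsilon\nu$, again by Eq. (8), and it commutes with complex conjugation. It therefore equals $\int uv\,d\sigma$ for a real $u\in\mathcal V$ with

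$$
\|u\|_\infty\le2\sqrt6\,\epsilon\nu^2<\tfrac12 .
$$

The measure $dw=(1+u)\,d\sigma$ is thus positive, and

$$
\int v\,dw=\int P\,d\sigma\qquad\text{for all }v\in\mathcal V.\tag{9}
$$

The real functions in $\mathcal V$ form a space of dimension at most $3(2b+1)$ that contains the constants. By Carathéodory's theorem, we may replace $w$ by a probability measure on at most that many points of $[-1,1]$ while preserving Eq. (9).

**The chain.** Let $\mathcal J$ be multiplication by $E$ in $L^2(w)$, written in the basis of orthonormal polynomials. It is tridiagonal and has norm at most one. By Eq. (9), the first $b+1$ basis elements are $U_0,\dots,U_b$. The recurrence $EU_y=(U_{y-1}+U_{y+1})/2$ gives the required uniform part.

Away from the ends of this part, $1-\mathcal J^2$ multiplies generating polynomials by $-(1-z^2)^2/(4z^2)$. A vector $|\phi\rangle$ as in Eq. (7) therefore equals $(1-\mathcal J^2)^h|\chi\rangle$, with $|\chi\rangle$ supported on $2h\le y\le b-1-2h$. As a function of $E$, it is a polynomial $\phi(E)$ of degree less than $b$ that is divisible by $(1-E^2)^h$. Equation (9) then gives $\int e^{iET}U_y\phi\,dw=0$ for $y<b$, which is Eq. (7).

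## VI. The Vine Graph and Time-Optimal Qudit Routing

The Vine graph combines the launcher with a switched delay line, a standard element of integrated optics [16]. We fold the line so that every segment skipped on the way out is crossed on the way back. All settings then produce the same chain, and one launcher serves them all.

Fix integers $\lambda\ge0$ and $\mu\ge1$, and set

$$
M=2^\lambda D,\qquad h=2M+22,\qquad\ell=8h+4M .
$$

Unless stated otherwise, bonds have weight $1/2$.

**Switches.** A switch has two rails and four columns. Its three bond matrices are $\frac12\mathsf H$, $\frac12{\rm diag}(1,e^{i\theta})$ and $\frac12\mathsf H$, where $\mathsf H$ is the $2\times2$ unitary Hadamard matrix. It contains one tunable link. After a change of basis in the two inner columns, as in Sec. IV, it consists of two disjoint uniform paths. They join equal rails for $\theta=0$ and opposite rails for $\theta=\pi$.

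**Delay line.** Place switches $0,\dots,\lambda$ from left to right. Join switch $i$ to switch $i+1$ by a single bond on rail 0, and by a path with $4D\,2^i$ additional sites on rail 1. At the left of switch 0, rail 0 is a free end and rail 1 is attached to the launcher.

**Registers.** Take $\mu$ uniform paths of $\ell$ sites, labeled by $0\le a<\mu$. Join the first site of each to rail 0, and the last site to rail 1, at the right of switch $\lambda$. Both hopping amplitudes into register $a$ equal $e^{2\pi iaj/\mu}/(2\sqrt\mu)$, where $0\le j<\mu$ is part of the setting. As in a branched chain [17], only one combination of registers is coupled to the line, namely

$$
|u_j\rangle=\mu^{-1/2}\sum_ae^{2\pi iaj/\mu}|a\rangle ,
$$

and its two bonds have weight $1/2$. The orthogonal combinations are isolated paths. In total there are $\lambda+2\mu-1$ tunable links.

A setting is a pair $(j,k)$, where $k=\sum_{i<\lambda}k_i2^i$ has binary digits $k_i$. Put $k_{-1}=k_\lambda=0$, and give switch $i$ the phase $\pi$ if $k_{i-1}\ne k_i$ and the phase $0$ otherwise.

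Starting from the free end, the effective path follows rail $k_i$ after switch $i$, crosses the register $|u_j\rangle$, and returns along the rails $1-k_i$ to the launcher. For every setting it is a uniform chain of

$$
b=8(\lambda+1)+4D(2^\lambda-1)+\ell\le16M+8h\le16h
$$

sites. Site $y$ of the register occupies the position

$$
y+4(\lambda+1)+4Dk\tag{10}
$$

along this chain. Since $h\ge24$, we have $e^h\ge20(32h+1)^3$, so Eq. (6) holds with $T=2^{17}h$. We attach the corresponding launcher. In every setting, the Hamiltonian is then equivalent to the direct sum of $\mathcal J$ and $\mu-1$ isolated paths, and its norm is at most one.

It remains to find launchable packets with orthogonal translates. Daubechies [18] proved that for every $K\ge1$ there are real numbers $c_0,\dots,c_{2K-1}$ such that $\sum_ic_ic_{i+2l}=\delta_{l0}$ and $(1+z)^K$ divides $\sum_ic_iz^i$. Take $K=2h$ and define

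$$
\varphi(z)=\sum_ic_i(-z^2)^i .
$$

This polynomial has degree at most $8h-2$ and is divisible by $(1-z^2)^{2h}$. Its translates by multiples of four sites are orthonormal. For $0\le l<M$, let $|\varphi_l\rangle$ be the register vector with generating polynomial $z^{1+4l}\varphi(z)$. It avoids both end sites of the register.

Let $|\Phi_d\rangle$ be the chain vector with generating polynomial $z^{4(\lambda+1)+4D(2^\lambda-1)+1+4d}\varphi(z)$, and define

$$
|s_d\rangle=e^{i\mathcal JT}|\Phi_d\rangle .
$$

By Eq. (7), these orthonormal vectors lie entirely in the launcher, so they are the same physical states in every setting. By Eq. (10),

$$
e^{-iH_{(j,k)}T}|s_d\rangle=|u_j\rangle\otimes|\varphi_{D(2^\lambda-1-k)+d}\rangle .
$$

The final states are orthonormal and orthogonal to the inputs. All these vectors vanish on the endpoints of the tunable links. The criterion of Sec. II gives an ideal router on $O(\mu M)$ vertices with

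$$
\mu2^\lambda\ \text{outputs},\qquad\lambda+2\mu-1\ \text{tunable links},\qquad T=2^{18}(2^\lambda D+11).\tag{11}
$$

In particular, $\mu=1$ gives perfect routing with $\lceil\log_2n\rceil+1$ phases in time $O(nD)$.

We can now prove Eq. (4). If $2\lceil\log_2n\rceil\le m<2n$, choose

$$
\mu=\Big\lfloor\frac{m-\lceil\log_2n\rceil+1}{2}\Big\rfloor,\qquad\lambda=\Big\lceil\log_2\frac n\mu\Big\rceil .
$$

Then $m/4\le\mu\le n$. The router has at least $n$ outputs and at most $m$ tunable links, and $2^\lambda D\le8nD/m$.

If $m\ge2n$, distribute the $D$ levels among $\lfloor m/2n\rfloor$ identical routers with $\mu=n$ and $\lambda=0$. Each carries at most $1+4nD/m$ levels. In both cases $T=O(1+nD/m)$, which matches Eq. (3).

## VII. Perfect Routing with a Single Phase

With one tunable link we use a ring threaded by a flux, as in Ref. [7]. A packet that winds $x$ times acquires the phase $e^{-ix\theta}$, so a superposition of $n$ winding numbers resolves $n$ fluxes almost perfectly. We then cancel the remaining error exactly, using weakly coupled auxiliary sites.

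### A. Nearly perfect routing on a ring

Let $\Lambda$ be a large integer, to be fixed later, and put $L=16nD\Lambda$ and $T=160nL$. We write $\approx$ for equality up to an error of norm at most $L^{A}e^{-c\Lambda}$, where $A$ and $c>0$ are absolute constants. The ring Hamiltonians are

$$
R_k=-\frac12\sum_{y=0}^{L-2}|y\rangle\langle y+1|-\frac{e^{i\theta_k}}2|L-1\rangle\langle0|+{\rm h.c.},\qquad\theta_k=\frac{2\pi}{n}\Big(k+\frac14\Big),
$$

and in this section $U_k=e^{-iR_kT}$.

The eigenvectors of $R_k$ are $|v_q\rangle=L^{-1/2}\sum_ye^{iqy}|y\rangle$ with $e^{iqL}=e^{i\theta_k}$, and their energies are $E_q=-\cos q$. Over all settings, these energies are the $nL$ distinct numbers $-\cos[(2j+1)\pi/2nL]$, $0\le j<nL$. Let $W$ be the set of momenta, from all settings, with $|E_q|\le0.8$. Let $Q_k$ project on the eigenvectors of $R_k$ with momentum in $W$.

For each integer $x$ with $100n\le x<101n$, define $p_x\in(0,\pi/2)$ by $T\sin p_x=(x+\frac14)L$. Put $y_d=L/16+dn\Lambda$ and $\Delta=n\sqrt\Lambda$. On the infinite uniform line, the packet

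$$
\phi_{x,d}(y,0)=\mathcal N e^{-(y-y_d)^2/4\Delta^2+ip_x(y-y_d)},\qquad\mathcal N=(2\pi\Delta^2)^{-1/4},
$$

evolves into

$$
\phi_{x,d}(y,t)=\frac{\mathcal N\Delta}{\sqrt\pi}\int_{\mathbb R}e^{-\Delta^2u^2+i(p_x+u)(y-y_d)+it\cos(p_x+u)}\,du .
$$

Shift $u\to u+i\beta$ with $|\beta|\le1$, and write $\xi=y-y_d-t\sin p_x$. The real part of the exponent is at most

$$
-\Delta^2u^2+\Delta^2\beta^2-\beta\xi+t|u\beta|+t\beta^2/5 .
$$

We use $t|u\beta|\le\Delta^2u^2/2+t^2\beta^2/2\Delta^2$ and $2t\le\Delta^2+t^2/\Delta^2$, and give $\beta$ the sign of $\xi$. This yields

$$
|\phi_{x,d}(y,t)|\le2\exp\left[-|\beta\xi|+2\beta^2(\Delta^2+t^2/\Delta^2)\right].
$$

For $0\le t\le2T$ we have $\Delta^2+t^2/\Delta^2=O(L^2/\Lambda)$. Taking $|\beta|$ to be a small absolute constant times $\Lambda/L$, we obtain

$$
\sum_{|\xi|\ge L/16}|\phi_{x,d}(y,t)|\approx0 .\tag{12}
$$

For $j=0,1,2$, let $I_j=\{y:jL/4<y<(j+1)L/4\}$. These arcs are disjoint and avoid the tunable link. Let $|g^{(j)}_{x,d}\rangle$ have entries $\phi_{x,d}(y+jxL,jT)$ on $I_j$ and zero elsewhere. The folding map $\phi(y)\mapsto\sum_re^{-ir\theta_k}\phi(y+rL)$ takes the evolution on the line to the evolution under $R_k$. Equation (12) therefore gives

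$$
U_k|g^{(j)}_{x,d}\rangle\approx e^{-ix\theta_k}|g^{(j+1)}_{x,d}\rangle,\qquad j=0,1 .\tag{13}
$$

By Poisson summation, each packet has norm $\approx1$, and the overlap of two packets has modulus at most

$$
e^{-(y_d-y_{d'})^2/8\Delta^2}\sum_{r\in\mathbb Z}e^{-\Delta^2(p_x-p_{x'}+2\pi r)^2/2}.
$$

Distinct centers differ by at least $n\Lambda$, and distinct momenta by at least $1/(160n)$. For each $j$, the vectors $|g^{(j)}_{x,d}\rangle$ are thus orthonormal up to $\approx$.

The Fourier transform of a packet has a time-independent modulus, at most $2\sqrt\pi\Delta\sum_re^{-\Delta^2(q-p_x+2\pi r)^2}$. Since $\cos p_x<0.79$, this is $\approx0$ for $q\notin W$. Hence $Q_l|g^{(1)}_{x,d}\rangle\approx|g^{(1)}_{x,d}\rangle$ for every $l$.

Let $S_0$ be the $L\times D$ matrix with columns $\sum_x\sqrt{w_x}\,|g^{(0)}_{x,d}\rangle$, where $w_{100n}=1/(2n)$ and the other weights are $1/n$. The matrices $F_k=U_kS_0$ satisfy

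$$
F_k^\dagger F_l\approx\Big(\delta_{kl}-\frac1{2n}\Big)\mathbb 1,\qquad Q_lF_k\approx F_k .\tag{14}
$$

Moreover, $S_0$ is supported on $I_0$. By Eq. (13), $F_k$ is supported on $I_1$ and $U_lF_k$ on $I_2$, up to $\approx$. The missing weight $1/(2n)$ is reserved for the correction.

### B. Resonant auxiliary sites

For each $p\in W$, add a site $|p\rangle$ of energy $E_p$. Define $\Omega=\sum_{p\in W}E_p|p\rangle\langle p|$ and $V=\sum_{p\in W}|v_p\rangle\langle p|$, so that $\|V\|\le\sqrt n$. For a small $\alpha>0$, set

$$
H_k=(R_k\oplus\Omega)+\frac\alpha T\,(V+V^\dagger).
$$

The added terms are fixed. Each auxiliary site is resonant with the ring in exactly one setting, which lets us correct the settings separately.

To first order, auxiliary amplitudes $X$ contribute $\alpha Y_l$ to the final ring state in setting $l$, where

$$
Y_l=-\frac iT\int_0^Te^{-iR_l(T-t)}\,V\,e^{-i\Omega t}X\,dt .
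$$

Let $\mathsf e$ be the matrix with columns $|0\rangle$ and $|L-1\rangle$, and let $B=(F_0,\dots,F_{n-1},\mathsf e)$. We claim that *the linear map $X\mapsto(B^\dagger Y_l)_{l<n}$ has a right inverse of norm at most 4.*

For a momentum $q$ of setting $l$,

$$
\langle v_q|Y_l=-ie^{-iE_qT}\sum_{p\in W}\langle v_q|v_p\rangle\,\tau_{qp}\,\langle p|X,\qquad\tau_{qp}=\frac1T\int_0^Te^{i(E_q-E_p)t}dt .
$$

First replace $\tau_{qp}$ by $\delta_{qp}$. Then $X\mapsto(Y_l)_l$ is a unitary map onto $\bigoplus_l{\rm ran}\,Q_l$. The momenta of $Q_l$ fill more than half of the band and are invariant under $q\to q+\pi$, so $\mathsf e^\dagger Q_l\mathsf e$ is a multiple of the identity and is at least $1/2$. Together with Eq. (14) and $\mathsf e^\dagger F_k\approx0$, this gives $B^\dagger Q_lB\ge1/4$ and $\|B\|\le\sqrt2$, for $\Lambda$ as chosen below. The simplified map is therefore onto, with smallest singular value at least $1/2$.

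To restore $\tau$, we use the Montgomery–Vaughan inequality [19]. It states that, for real frequencies separated by at least $\delta$, the square matrix $\tau$ obeys $\|\tau-\mathbb 1\|\le2\pi/(T\delta)$. The energies with $|E_q|\le0.9$ are separated by at least $1/(nL)$. In the remaining rows, $|\tau_{qp}|\le20/T$ for $p\in W$. Hence the matrix $(\tau_{qp}-\delta_{qp})$, with columns in $W$, has norm at most $27nL/T$.

Entrywise multiplication by the overlaps $\langle v_q|v_p\rangle$ of unit vectors does not increase the operator norm. The map thus changes by at most $27\sqrt2/160<1/4$, and the claim follows.

### C. Exact cancellation

The unknowns are $D\times D$ matrices $G_{kl}$ for $k<l$, $2\times D$ matrices $\eta_l$, and $D\times D$ matrices $\gamma_l$, all of norm at most one. Applying the right inverse column by column, choose $X$ linearly in these unknowns so that

$$
F_k^\dagger Y_l=\begin{cases}G_{kl},&k<l,\\0,&k\ge l,\end{cases}\qquad\mathsf e^\dagger Y_l=\eta_l .\tag{15}
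$$

Let $F=(F_0,\dots,F_{n-1})$, let $\tilde F$ be its restriction to $I_1$, and put $C=\tilde F(F^\dagger F)^{-1}(\gamma_0,\dots,\gamma_{n-1})^\dagger$. Then $C^\dagger F_l\approx\gamma_l$, and $U_lC$ is supported on $I_2$ up to $\approx$. As initial and final states we take the columns of

$$
S=(S_0+\alpha C)\oplus\sqrt\alpha\,X,\qquad\Psi_l=e^{-iH_lT}S .
$$

Note that $S$ vanishes exactly on the endpoints of the tunable link.

Below, $\tilde O$ hides a factor $L^A$ with $A$ absolute, uniformly in the unknowns. Set $\alpha=L^{-A'}$ with a sufficiently large absolute $A'$. Then set $\Lambda=\lceil A''\ln nD\rceil$, with $A''$ so large that $e^{-c\Lambda}\le\alpha^2$. This is possible because $\ln L=\ln(16nD\Lambda)$. All errors denoted by $\approx$ are now $\tilde O(\alpha^2)$.

The Dyson expansion to first order gives

$$
\Psi_l=\left(F_l+\alpha U_lC+\alpha^{3/2}Y_l\right)\oplus\left(\sqrt\alpha\,e^{-i\Omega T}X+\alpha Z_l\right)+\tilde O(\alpha^2),
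$$

where

$$
Z_l=-\frac iT\int_0^Te^{-i\Omega(T-t)}\,V^\dagger e^{-iR_lt}S_0\,dt .
$$

Comparing the two integrals shows that $X^\dagger e^{i\Omega T}Z_l=-Y_l^\dagger F_l$, which vanishes by Eq. (15). Define

$$
\Gamma=\mathbb 1-S^\dagger S=\frac{\mathbb 1}{2n}-\alpha X^\dagger X+\tilde O(\alpha^2),\qquad\Xi=\alpha X^\dagger e^{-i\Omega T}X .
$$

From Eqs. (14) and (15) and the disjointness of the three arcs, we obtain

$$
\begin{aligned}
\alpha^{-3/2}\,(\Psi_k^\dagger\Psi_l+\Gamma)&=G_{kl}+\tilde O(\sqrt\alpha)\qquad(k<l),\\
\alpha^{-3/2}\,\mathsf e^\dagger\Psi_l&=\eta_l+\tilde O(\sqrt\alpha),\\
\alpha^{-1}\,(S^\dagger\Psi_l-\Xi)&=\gamma_l+\tilde O(\sqrt\alpha).
\end{aligned}\tag{16}
$$

For large $A'$, every remainder has norm at most one. The map that sends the unknowns to minus the remainders is then a continuous map of a compact convex set into itself. By Brouwer's theorem it has a fixed point, at which all the left sides of Eq. (16) vanish. Unitarity supplies the case $k=l$. We thus have, exactly,

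$$
\Psi_k^\dagger\Psi_l=\delta_{kl}\mathbb 1-\Gamma,\qquad S^\dagger\Psi_l=\Xi,\qquad\mathsf e^\dagger\Psi_l=0 .\tag{17}
$$

The remaining defects $\Gamma$ and $\Xi$ do not depend on the setting, so a fixed block can remove them. For large $A'$ we have $\Gamma\ge1/(4n)$ and $\|\Xi\|\le1/(4n)$. The matrix on the left below is therefore positive semidefinite, and it factors as

$$
\begin{pmatrix}\Gamma&-\Xi\\-\Xi^\dagger&\Gamma\end{pmatrix}=(S',S'')^\dagger(S',S''),
$$

with $2D\times D$ matrices $S'$ and $S''$. These two matrices have the same Gram matrix, so $S''=e^{-iH'T}S'$ for some Hermitian $H'$ with $\|H'\|\le\pi/T$.

Under $H_k\oplus H'$, the columns of $S\oplus S'$ evolve into those of $\Psi_k\oplus S''$. By Eq. (17), all $(n+1)D$ columns are orthonormal and vanish on the endpoints of the tunable link. The Hamiltonians have norm at most two, so we halve them and double $T$.

The criterion of Sec. II now gives an ideal router with one tunable link. Its time and its number of vertices are both $O(nL)=O(n^2D\log nD)$, which proves Eq. (5). One link is also the minimum, since with none all the settings coincide.

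## VIII. Physical Implementations

Equation (1) is the single-excitation Hamiltonian of a network of coupled bosonic modes. It also describes spins with XX couplings, Dzyaloshinskii–Moriya terms and local fields. In the Vine graph with $\mu=1$, every control takes only the values $0$ and $\pi$.

The norm bound limits the effect of control errors. A timing error $\delta t$ leaves a fidelity of at least $1-\delta t^2$, for every $n$ and $D$. An error $\delta\theta$ in one phase changes the final state by at most $T|\delta\theta|$ in norm, so slower routers may need finer calibration.

The saving in controls is paid for in the fixed part of the device. After the change of basis of Sec. II, $H_{\rm fix}$ generally has on-site energies and many weighted links. The constants in Secs. V–VII are large and have not been optimized, so the closed-form router of Sec. IV is the natural candidate at moderate sizes. We have not analyzed disorder in the fixed couplings.

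## IX. Conclusions

Perfect chiral routing does not need a tunable link for each output. One link is enough for any number of outputs and any qudit dimension. With $\lceil\log_2n\rceil+1$ links the routing time is linear in $nD$, and from $2\lceil\log_2n\rceil$ links onward the optimal time is $\Theta(1+nD/m)$. The Lily graph lies at the fast end of this trade-off, where a linear number of controls is unavoidable.

The optimal time for fewer links remains open. For a single link it lies between $\Omega(nD)$ and $O(n^2D\log nD)$. It would also be useful to know whether the optimal trade-off can be reached on graphs of bounded degree.
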